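# A SHORT CONSTRUCTION OF GLOBAL $L_2$-SOLUTIONS OF STOCHASTIC NAVIER–STOKES EQUATIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Mikulevicius and Rozovskii on global martingale solutions of the stochastic Navier–Stokes equation in $\mathbf R^d$, $d\ge2$, with gradient noise, measurable coefficients and continuous forces. The solution is the coordinate process on the epigraph of the energy. This is a Polish space on which the drift and the quadratic variation are continuous, so tightness has to be checked only for real-valued processes. No compact embedding, almost sure representation or martingale representation theorem is used. Strong existence and uniqueness in two dimensions are recovered as well.

**1. Introduction.** The subject of this paper is the Cauchy problem in $\mathbf R^d$ for the Itô equation

$$
\begin{aligned}
\partial_t\mathbf u={}&\partial_i(a^{ij}\partial_j\mathbf u)-u^i\partial_i\mathbf u-\nabla p+b^i\partial_i\mathbf u+\partial_i\tilde p\cdot\mathbf h^i+\mathbf f(\mathbf u)+\partial_i\mathbf f^i(\mathbf u)\\
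&+[\sigma^i\partial_i\mathbf u+\mathbf g(\mathbf u)-\nabla\tilde p]\cdot\dot W,\qquad \operatorname{div}\mathbf u=0,\qquad \mathbf u(0)=\mathbf u_0,
\end{aligned}\tag{1.1}
$$

where $W$ is a cylindrical Wiener process in a separable Hilbert space $Y$.

Equation (1.1) was derived in [13] for a fluid whose velocity has a turbulent component $\sigma\circ\dot W$. In the Kraichnan model $\sigma$ is only Hölder continuous, which is the reason for allowing rough coefficients. Mikulevicius and Rozovskii [14] proved that (1.1) has a global martingale solution of finite energy in every dimension $d\ge2$, and a unique strong solution when $d=2$ and the forces are Lipschitz. Our aim is a simpler proof of these two main theorems. We do not discuss the Wiener chaos criterion of [14].

Earlier existence results concern bounded domains (see, e.g., [6]) or noise that does not involve $\nabla\mathbf u$ [3]. The proof in [14] first solves a sequence of regularized stochastic PDEs. It then establishes compactness in an intersection of four function spaces, and recovers $W$ from a representation theorem.

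The closest later work is that of Brzeźniak and Motyl [1], who treat unbounded domains for $d=2,3$ by Galerkin's method. They use a specially constructed compactly embedded Hilbert space, an extension of Dubinsky's theorem, Aldous's condition, Jakubowski's representation theorem [10] and martingale representation. On the whole space one can also restore compactness with weights, as in [4] for the Euler equation. Arguments that work directly with laws appear in [8, 16] for ordinary stochastic equations, and in [15] for stochastic PDEs with a compact embedding. For recent conditional uniqueness results in $d\ge3$, see [5].

The present proof rests on three points.

(i) We topologize a path by its scalar Fourier coefficients, and adjoin one real coordinate $r$ that bounds its energy. The resulting space is closed in a countable product of Polish spaces, so tightness follows from Kolmogorov's criterion, one coefficient at a time.

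(ii) Convergent sequences in this space have bounded energy, because $r$ converges. This makes the nonlinear functionals continuous on the whole space. Ordinary weak convergence of measures then suffices for the passage to the limit.

(iii) In Itô's formula for the logarithm of the energy, the martingale has bounded quadratic variation. This gives nonexplosion and all moments at once.

Several ingredients are borrowed. Coefficientwise compactness of Galerkin approximations goes back to Hopf [9]. Adjoining a lower semicontinuous size function as a coordinate is a device from the proof of Jakubowski's theorem [10]. Here we keep the enlarged space as the sample space, and the theorem itself is not needed. The logarithm is a familiar Lyapunov function. The identification of the stochastic integral through quadratic variations follows Brzeźniak and Ondreját [2] and Hofmanová and Seidler [8]. The two-dimensional arguments are the standard ones from [7, 12, 17, 18].

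For existence we use only textbook tools (see, e.g., [11]): Itô's formula, solvability of locally Lipschitz stochastic equations in finite dimensions, the Doob and Burkholder inequalities, and the theorems of Kolmogorov, Prokhorov and Lévy.

We now fix notation. Repeated indices are summed. The scalar product in $Y$ is $x\cdot y$, and $(\ell_j)$ is an orthonormal basis of $Y$. We write $(\cdot,\cdot)$ and $|\cdot|_2$ for the scalar product and norm in $\mathbb L_2=L_2(\mathbf R^d;\mathbf R^d)$, and put $|\mathbf v|_{1,2}^2=|\mathbf v|_2^2+|\nabla\mathbf v|_2^2$. The space $\mathbb L_2(Y)$ of vector fields with $Y$-valued components has norm $\|\cdot\|_2$. For $B\in\mathbb L_2(Y)$ and $\varphi\in\mathbb L_2$, we put $(B,\varphi)=\int B^l\varphi^l\,dx\in Y$. The orthogonal projection onto divergence-free fields is $\mathcal S$, and $\mathcal G=I-\mathcal S$.

Fix an integer $m>d/2+1$. Let $\mathcal H$, $\mathcal V$ and $\mathcal U$ be the spaces of divergence-free fields in $L_2$, $W_2^1$ and $W_2^m$, respectively. Then $\mathcal U$ is dense in $\mathcal V$ and in $\mathcal H$, and $|\varphi|_\infty+|\nabla\varphi|_\infty\le C|\varphi|_{\mathcal U}$. Orthonormalizing in $\mathcal H$ a dense sequence of $\mathcal U$, we obtain an orthonormal basis $(\mathbf e_k)$ of $\mathcal H$ whose span is dense in $\mathcal U$. The energy of a path $\mathbf u:[0,T]\to\mathcal H$ is

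$$
\mathcal E(\mathbf u)=\sup_{t\le T}|\mathbf u(t)|_2^2+\int_0^T|\nabla\mathbf u(t)|_2^2\,dt\in[0,\infty].
$$

Filtrations satisfy the usual conditions.

## 2. The equation in $\mathbf R^d$.

### 2.1. *Hypotheses and main theorems.*

The coefficients $a^{ij},b^j$ (real), $\sigma^j$ ($Y$-valued) and $\mathbf h^j$ ($Y^d$-valued) are measurable functions of $(t,x)\in[0,T]\times\mathbf R^d$. The forces $\mathbf f,\mathbf f^j$ ($\mathbf R^d$-valued) and $\mathbf g$ ($Y^d$-valued) are measurable functions of $(t,x,z)$, $z\in\mathbf R^d$. We make the following assumptions.

**(B1)** The coefficients, and the distributional divergence $\operatorname{div}\sigma=\partial_i\sigma^i$, are functions bounded in norm by $K$. For some $\delta>0$,
$$
(a^{ij}-\tfrac12\sigma^i\cdot\sigma^j)\xi_i\xi_j\ge\delta|\xi|^2,\qquad \xi\in\mathbf R^d .
$$

**(B2)** Each force $q\in\{\mathbf f,\mathbf f^1,\dots,\mathbf f^d,\mathbf g\}$ is continuous in $z$, and
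$$
|q(t,x,z)|\le K|z|+H(t,x),\qquad H\in L_2([0,T]\times\mathbf R^d).
$$

These are the hypotheses of [14], except that we do not require $\mathbf f^j$ to be bounded. The initial value $\mathbf u_0\in\mathbb L_2$ is divergence-free, as (1.1) requires.

For $\mathbf v\in\mathcal V$ and $\varphi\in\mathcal U$, set

$$
\begin{aligned}
B(t,\mathbf v)&=\sigma^i\partial_i\mathbf v+\mathbf g(\mathbf v),\\
A(t,\mathbf v;\varphi)&=-\big(a^{ij}\partial_j\mathbf v+\mathbf f^i(\mathbf v),\partial_i\varphi\big)+\big(b^i\partial_i\mathbf v+\mathbf f(\mathbf v)+(\mathcal GB(t,\mathbf v))^i\cdot\mathbf h^i,\varphi\big),\\
F(t,\mathbf v;\varphi)&=A(t,\mathbf v;\varphi)+(v^i\mathbf v,\partial_i\varphi),\\
Q(t,\mathbf v;\varphi)&=(B(t,\mathbf v),\varphi).
\end{aligned}\tag{2.1}
$$

The expressions $A$ and $Q$ also make sense for $\varphi\in\mathcal V$. As in [14], the pressures are eliminated by setting $\nabla\tilde p=\mathcal GB(t,\mathbf u)$ and applying $\mathcal S$ to the equation.

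DEFINITION 2.1. A *solution* of (1.1) is an adapted, weakly continuous $\mathcal H$-valued process $\mathbf u$ such that, almost surely, $\mathcal E(\mathbf u)<\infty$ and

$$
(\mathbf u(t),\varphi)=(\mathbf u_0,\varphi)+\int_0^tF(s,\mathbf u(s);\varphi)\,ds+\int_0^tQ(s,\mathbf u(s);\varphi)\cdot dW_s\tag{2.2}
$$

for all $t\le T$ and $\varphi\in\mathcal U$.

The last term is the scalar product of $\varphi$ with the continuous $\mathbb L_2$-valued local martingale $\int_0^tB\cdot dW$. Since $\mathcal S$ maps smooth compactly supported fields into $\mathcal U$, (2.2) yields equation (2.3) of [14] in the sense of distributions.

THEOREM 2.1. *Assume* (B1) *and* (B2), *and let $d\ge2$ and $\mathbf u_0\in\mathcal H$. There is a filtered probability space carrying a cylindrical Wiener process $W$ in $Y$ and a solution $\mathbf u$ of* (1.1) *such that*
$$
\mathbf E\,\mathcal E(\mathbf u)^p<\infty\qquad\text{for every }1\le p<\infty.\tag{2.3}
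$$
*If $d=2$, the paths of $\mathbf u$ are almost surely strongly continuous in $\mathbb L_2$.*

THEOREM 2.2. *Suppose in addition that $d=2$ and that the forces are Lipschitz in $z$, uniformly in $(t,x)$. On every filtered probability space with a cylindrical Wiener process $W$, equation* (1.1) *has a pathwise unique solution. It is strongly continuous and satisfies* (2.3), *and its law does not depend on the probability space.*

Theorems 2.1 and 2.2 of [14] are these statements with $p=1$.

### 2.2. *Finite-dimensional approximations.*

#### 2.2.1. *The Galerkin sequence.*

Replacing $H$ by $|H|+e^{-|x|}$, we may assume that $H>0$. Put
$$
\eta(t)=1+|H(t)|_2,\qquad\text{so that }\eta\in L_2(0,T).
$$
Constants $C$ may depend on the data, but not on the parameters $\varepsilon$ and $n$ introduced below.

Only the forces are regularized, and only in $z$. Let $\psi\ge0$ be smooth, supported in the unit ball, and of integral one. For a force $q$ and $\varepsilon\in[0,1]$, define
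$$
q_\varepsilon(t,x,z)=\int q(t,x,z+\varepsilon\varrho\,\xi)\,\psi(\xi)\,d\xi,\qquad \varrho=(|z|^2+H(t,x)^2)^{1/2}.
$$

LEMMA 2.3. *We have $q_0=q$ and $|q_\varepsilon|\le C(|z|+H)$. The function $q_\varepsilon(t,x,z)$ is continuous in $(\varepsilon,z)$. For $\varepsilon>0$ it is Lipschitz in $z$ with constant $C/\varepsilon$.*

PROOF. Only the last assertion needs an argument. As a function of $z'=z+\varepsilon\varrho\xi$, the averaging kernel is $(\varepsilon\varrho)^{-d}\psi((z'-z)/(\varepsilon\varrho))$. Since $|\nabla_z\varrho|\le1$, its $z$-gradient is bounded by $C(\varepsilon\varrho)^{-d-1}$. This gradient vanishes outside the ball $|z'-z|\le\varepsilon\varrho$, on which $|q(t,x,z')|\le C\varrho$. Hence $|\nabla_zq_\varepsilon|\le C/\varepsilon$. $\square$

Let $A_\varepsilon,B_\varepsilon,F_\varepsilon,Q_\varepsilon$ be given by (2.1) with each $q$ replaced by $q_\varepsilon$.

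LEMMA 2.4. *For $\mathbf v,\varphi\in\mathcal V$ and almost every $t$,*
$$
|A_\varepsilon(t,\mathbf v;\varphi)|\le C(|\mathbf v|_{1,2}+\eta)|\varphi|_{1,2},\qquad \|B_\varepsilon(t,\mathbf v)\|_2\le C(|\mathbf v|_{1,2}+\eta),\tag{2.4}
$$
$$
2A_\varepsilon(t,\mathbf v;\mathbf v)+\|B_\varepsilon(t,\mathbf v)\|_2^2\le-\delta|\nabla\mathbf v|_2^2+C(|\mathbf v|_2^2+\eta^2),\tag{2.5}
$$
$$
Q_\varepsilon(t,\mathbf v;\varphi)=(\mathbf g_\varepsilon(\mathbf v)-\mathbf v\operatorname{div}\sigma,\varphi)-(\sigma^i\mathbf v,\partial_i\varphi),\tag{2.6}
$$
$$
|Q_\varepsilon(t,\mathbf v;\mathbf v)|_Y\le C(|\mathbf v|_2+\eta)|\mathbf v|_2.\tag{2.7}
$$

PROOF. The bounds (2.4) hold because the coefficients are bounded, $\mathcal G$ is a contraction, and $q_\varepsilon(\mathbf v)$ has $L_2$-norm at most $C(|\mathbf v|_2+\eta)$.

On the left of (2.5), the terms quadratic in $\nabla\mathbf v$ are
$$
-2(a^{ij}\partial_j\mathbf v,\partial_i\mathbf v)+\|\sigma^i\partial_i\mathbf v\|_2^2\le-2\delta|\nabla\mathbf v|_2^2.
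$$
The other terms are bounded by $C(|\mathbf v|_{1,2}+\eta)(|\mathbf v|_2+\eta)$, and Young's inequality gives (2.5).

The identity $\int\sigma^i\partial_i\chi\,dx=-\int\chi\operatorname{div}\sigma\,dx$ extends by density to all $\chi\in W^1_1$. Taking $\chi=v^l\varphi^l$ gives (2.6). Taking $\chi=|\mathbf v|^2$ gives $(\sigma^i\partial_i\mathbf v,\mathbf v)=-\frac12(\mathbf v\operatorname{div}\sigma,\mathbf v)$, and hence (2.7). $\square$

The convective term satisfies $|(v^i\mathbf v,\partial_i\varphi)|\le|\mathbf v|_2^2|\nabla\varphi|_\infty$, and it vanishes when $\varphi=\mathbf v\in\mathcal U$. By (2.4) and (2.6), every path with $\mathcal E(\mathbf u)\le r$ therefore satisfies

$$
\begin{aligned}
\int_0^T|F_\varepsilon(t,\mathbf u(t);\varphi)|^2\,dt&\le C(1+r)^2|\varphi|_{\mathcal U}^2,\\
|Q_\varepsilon(t,\mathbf u(t);\varphi)|_Y^2&\le C(1+r)\,\eta(t)^2|\varphi|_{\mathcal U}^2 .
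\end{aligned}\tag{2.8}
$$

Fix a filtered probability space with a cylindrical Wiener process $W$. We seek $\mathbf u_n$ with values in $\mathcal H_n=\operatorname{span}(\mathbf e_1,\dots,\mathbf e_n)$ such that, for all $\varphi\in\mathcal H_n$,

$$
(\mathbf u_n(t),\varphi)=(\mathbf u_0,\varphi)+\int_0^tF_{1/n}(s,\mathbf u_n(s);\varphi)\,ds+\int_0^tQ_{1/n}(s,\mathbf u_n(s);\varphi)\cdot dW_s.\tag{2.9}
$$

PROPOSITION 2.5. *Equation* (2.9) *has a unique continuous adapted solution on $[0,T]$, and*
$$
\sup_n\mathbf E\,\mathcal E(\mathbf u_n)^p<\infty\qquad\text{for every }1\le p<\infty.
$$

PROOF. By Lemma 2.3, the coefficients of this finite-dimensional equation are locally Lipschitz, uniformly in $t$. At the origin they are bounded by a multiple of $\eta(t)$. So there is a unique solution up to an explosion time $\tau$. For $t<\tau$, put
$$
Z_t=1+|\mathbf u_n(t)|_2^2+\delta\int_0^t|\nabla\mathbf u_n|_2^2\,ds.
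$$
By Itô's formula, $dZ=\alpha\,dt+\beta\cdot dW$, where
$$
\alpha=2A_{1/n}(t,\mathbf u_n;\mathbf u_n)+\sum_{k\le n}|Q_{1/n}(t,\mathbf u_n;\mathbf e_k)|_Y^2+\delta|\nabla\mathbf u_n|_2^2,\qquad \beta=2Q_{1/n}(t,\mathbf u_n;\mathbf u_n).
$$
Bessel's inequality and (2.5) give $\alpha\le C\eta^2Z$, while (2.7) gives $|\beta|_Y\le C\eta Z$. The Itô correction for the logarithm is nonpositive, so
$$
\log Z_t\le\log Z_0+C\int_0^T\eta^2\,ds+L_t,\qquad L_t=\int_0^t\mathbb 1_{\{s<\tau\}}Z_s^{-1}\beta_s\cdot dW_s.
$$
Here $\langle L\rangle_T\le C\int_0^T\eta^2ds\le C$. Thus $Z_t\le C\sup_{s\le T}e^{L_s}<\infty$ for $t<\tau$, which rules out explosion.

Since $\exp(pL-\frac12p^2\langle L\rangle)$ is a supermartingale, $\mathbf Ee^{pL_T}\le e^{Cp^2}$. For $p>1$, Doob's inequality applied to the submartingale $e^L$ now bounds $\mathbf E\sup_tZ_t^p$ uniformly in $n$. Finally, $\mathcal E(\mathbf u_n)\le(1+\delta^{-1})\sup_tZ_t$. $\square$

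#### 2.2.2. *The sample space and tightness.*

Let $\mathcal C=C([0,T])^{\mathbf N}$ with the product topology. This is a Polish space. We identify a weakly continuous path $\mathbf u:[0,T]\to\mathcal H$ with the element $((\mathbf u(\cdot),\mathbf e_k))_{k\ge1}$ of $\mathcal C$. Define

$$
\Omega=\{(\mathbf u,w,\varepsilon,r):\ \mathbf u\text{ is weakly continuous in }\mathcal H,\ \ \mathcal E(\mathbf u)\le r\}\subset\mathcal C\times\mathcal C\times[0,1]\times[0,\infty).
$$

The component $w=(w^j)$ will be the noise, and $\varepsilon$ is the regularization parameter. In the two deterministic lemmas below (Lemmas 2.6 and 2.8), $\omega_n=(\mathbf v_n,w_n,\varepsilon_n,r_n)$ denotes an arbitrary sequence in $\Omega$.

LEMMA 2.6. *The set $\Omega$ is closed, and hence Polish. If $\omega_n\to(\mathbf v,w,\varepsilon,r)$, then:*

(a) *$\nabla\mathbf v_n\to\nabla\mathbf v$ weakly in $L_2([0,T]\times\mathbf R^d)$;*

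(b) *$\chi(\mathbf v_n-\mathbf v)\to0$ strongly in $L_2([0,T]\times\mathbf R^d)$ for every $\chi\in L_2(\mathbf R^d)\cap L_\infty(\mathbf R^d)$.*

PROOF. Suppose that $\omega_n$ converges in the product space to $((c_k),w,\varepsilon,r)$. Then $\sup_n\mathcal E(\mathbf v_n)\le\sup_nr_n<\infty$, and $\sum_kc_k(t)^2\le r$ by Fatou's lemma. The path $\mathbf v(t)=\sum_kc_k(t)\mathbf e_k$ is bounded and has continuous coefficients, so it is weakly continuous.

Boundedness and convergence of the coefficients give $\mathbf v_n(t)\to\mathbf v(t)$ weakly for every $t$. By dominated convergence, $\mathbf v_n\to\mathbf v$ weakly in $L_2([0,T]\times\mathbf R^d)$. The gradients are bounded in that space, so (a) follows. By weak lower semicontinuity,
$$
|\mathbf v(t)|_2^2+\int_0^T|\nabla\mathbf v|_2^2\,ds\le\lim_nr_n=r\qquad\text{for every }t.
$$
Thus $\Omega$ is closed.

For (b), let $\mathbf d_n=\mathbf v_n-\mathbf v$ and $\psi_\kappa=\kappa^{-d}\psi(\cdot/\kappa)$. Since $|\mathbf d_n-\psi_\kappa*\mathbf d_n|_2\le\kappa|\nabla\mathbf d_n|_2$,
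$$
\int_0^T|\chi\mathbf d_n|_2^2\,dt\le2\kappa^2|\chi|_\infty^2\int_0^T|\nabla\mathbf d_n|_2^2\,dt+2\int_0^T\!\!\int\chi^2|\psi_\kappa*\mathbf d_n|^2\,dx\,dt.
$$
For fixed $\kappa$, the functions $\psi_\kappa*\mathbf d_n$ are uniformly bounded. They tend to zero at every $(t,x)$, because $\mathbf d_n(t)\to0$ weakly in $\mathbb L_2$. So the last integral tends to zero by dominated convergence. Now let $\kappa\to0$. $\square$

Identify $W$ with the sequence of its components along $(\ell_j)$. Let $\mathbf P^n$ be the law on $\Omega$ of
$$
(\mathbf u_n,\ W,\ 1/n,\ \mathcal E(\mathbf u_n)),
$$
and write $\mathbf E^n$ for the corresponding expectation.

COROLLARY 2.7. *The sequence $(\mathbf P^n)$ is tight on $\Omega$.*

PROOF. Since $\Omega$ is closed in a countable product, it suffices to prove tightness of each coordinate. This is clear for $w^j$ and $\varepsilon$. For $r$ it follows from Proposition 2.5.

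The coefficient $(\mathbf u_n,\mathbf e_k)$ vanishes for $n<k$. For $n\ge k$, put $\lambda(t)=\int_0^t\eta^2ds$, and note that $t-s\le\lambda(t)-\lambda(s)$ for $s\le t$. From (2.9), (2.8) and the Cauchy–Schwarz and Burkholder inequalities,
$$
\mathbf E|(\mathbf u_n(t)-\mathbf u_n(s),\mathbf e_k)|^4\le C_k(\lambda(t)-\lambda(s))^2\,\mathbf E(1+\mathcal E(\mathbf u_n))^4\le C_k'(\lambda(t)-\lambda(s))^2.
$$
The initial value $(\mathbf u_0,\mathbf e_k)$ is fixed, and $\lambda$ is a homeomorphism of $[0,T]$ onto $[0,\lambda(T)]$. Kolmogorov's tightness criterion, applied in the time variable $\lambda$, completes the proof. $\square$

#### 2.2.3. *The martingale problem.*

Call $(\varphi,y)$ a *test pair* if $\varphi\in\bigcup_n\mathcal H_n$ and $y=\sum_{j\le J}y_j\ell_j$ for some finite $J$. For such a pair, define on $\Omega$

$$
\begin{aligned}
X_t&=(\mathbf u(t)-\mathbf u(0),\varphi)-\int_0^tF_\varepsilon(s,\mathbf u(s);\varphi)\,ds+\sum_{j\le J}y_jw^j(t),\\
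\tilde X_t&=X_t^2-\int_0^t|Q_\varepsilon(s,\mathbf u(s);\varphi)+y|_Y^2\,ds.
\end{aligned}\tag{2.10}
$$

LEMMA 2.8. *For each $t$, the functions $X_t$ and $\tilde X_t$ are continuous on $\Omega$.*

PROOF. Let $\omega_n\to(\mathbf v,w,\varepsilon,r)$. It is enough to show that the two integrals in (2.10) converge to the correct limits along some subsequence. By Lemma 2.6(b) with $\chi=e^{-|x|}$, we may assume that $\mathbf v_n\to\mathbf v$ for almost every $(s,x)$. Summing over the forces, put
$$
\Delta_n=|\mathbf v_n-\mathbf v|+\sum_q|q_{\varepsilon_n}(\mathbf v_n)-q_\varepsilon(\mathbf v)|.
$$
By Lemma 2.3, $\Delta_n\to0$ almost everywhere and $|\Delta_n(s)|_2\le C'\eta(s)$, where $C'$ depends on $\sup_nr_n$.

A bounded sequence in $L_2$ that tends to zero almost everywhere tends to zero weakly. Indeed, integrate the inequality
$$
\Delta_n|\phi|\le\min(\Delta_n|\phi|,N\phi^2)+\Delta_n^2/N,\qquad\phi\in L_2,
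$$
and let first $n\to\infty$ and then $N\to\infty$. We apply this fact on $[0,T]\times\mathbf R^d$, and also on $\mathbf R^d$ for almost every $s$.

First, $q_{\varepsilon_n}(\mathbf v_n)\to q_\varepsilon(\mathbf v)$ weakly in space-time $L_2$ for every force $q$. By (2.1), $\int_0^tA_\varepsilon(s,\mathbf v;\varphi)\,ds$ is a fixed bounded linear functional of $\nabla\mathbf v$ and the $q_\varepsilon(\mathbf v)$. Together with Lemma 2.6(a), this gives convergence of the integrals of $A$.

Second, by (2.6),
$$
|Q_{\varepsilon_n}(s,\mathbf v_n;\varphi)-Q_\varepsilon(s,\mathbf v;\varphi)|_Y\le C\int\Delta_n(s)(|\varphi|+|\nabla\varphi|)\,dx.
$$
The right side tends to zero for almost every $s$, and it is dominated by a multiple of $\eta(s)$. So the $Q$-terms converge strongly in $L_2(0,T;Y)$.

Third,
$$
|(v_n^i\mathbf v_n-v^i\mathbf v,\partial_i\varphi)|\le(|\mathbf v_n|_2+|\mathbf v|_2)\,\big|\,|\nabla\varphi|\,(\mathbf v_n-\mathbf v)\big|_2 .
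$$
This tends to zero in $L_2(0,T)$ by Lemma 2.6(b) with $\chi=|\nabla\varphi|$. $\square$

### 2.3. *Martingale solutions.*

By Corollary 2.7 and Prokhorov's theorem, a subsequence of $(\mathbf P^n)$ converges weakly to a probability measure $\mathbf P$ on $\Omega$. Let $\mathbb F$ be the usual $\mathbf P$-augmentation of the filtration generated by $(\mathbf u,w)$.

The process $\mathbf u$ is progressively measurable, since its coefficients are continuous and adapted. So is $\nabla\mathbf u=\lim_{\kappa\to0}\nabla\psi_\kappa*\mathbf u$, which we set equal to zero when $\mathbf u(t)\notin\mathcal V$.

THEOREM 2.9. *Under $\mathbf P$, we have $\varepsilon=0$, $\mathbf u(0)=\mathbf u_0$ and $w(0)=0$ almost surely, and* (2.3) *holds. For every test pair, $X$ and $\tilde X$ are continuous $\mathbb F$-martingales.*

PROOF. The almost sure identities follow coordinate by coordinate from weak convergence. Also,
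$$
\mathbf E\,\mathcal E(\mathbf u)^p\le\mathbf Er^p\le\sup_n\mathbf E^nr^p<\infty.
$$

Let $N$ stand for $X$ or $\tilde X$, and let $s<t$. Let $\zeta$ be a bounded continuous function of finitely many values of the coordinates of $(\mathbf u,w)$ at times not exceeding $s$. When $\varphi\in\mathcal H_n$, (2.9) shows that $X$, evaluated on the $n$th approximation, is the square integrable martingale $\int(Q_{1/n}+y)\cdot dW$. Hence
$$
\mathbf E^n[\zeta(N_t-N_s)]=0\qquad\text{for all large }n.\tag{2.11}
$$
The integrand is continuous on $\Omega$ by Lemma 2.8. By (2.8),
$$
|N_t|\le C_{\varphi,y}\Big(1+r+\sum_{j\le J}|w^j(t)|\Big)^2,
$$
so its second moments are bounded in $n$ by Proposition 2.5. Therefore (2.11) passes to the limit.

By a monotone class argument, $N$ is a martingale for the completed filtration of $(\mathbf u,w)$. Having continuous paths, it is also an $\mathbb F$-martingale. $\square$

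LEMMA 2.10. *On some filtered probability space, let $\mathbf u$ be an adapted, weakly continuous $\mathcal H$-valued process with $\mathbf u(0)=\mathbf u_0$ and $\mathbf E\,\mathcal E(\mathbf u)<\infty$. Let $w^j$ be continuous adapted processes starting at zero. Suppose that the processes* (2.10), *with $\varepsilon=0$, are martingales for every test pair. Then $W=\sum_jw^j\ell_j$ is a cylindrical Wiener process for this filtration, and $\mathbf u$ solves* (1.1).

PROOF. Take $\varphi=0$. Then $\sum_jy_jw^j$ is a martingale with quadratic variation $|y|_Y^2t$. By Lévy's theorem, the $w^j$ are independent Wiener processes for the given filtration.

Now fix $\varphi\in\bigcup_n\mathcal H_n$. Write $Q_s=Q(s,\mathbf u(s);\varphi)$, and let $M$ be the process $X$ with $y=0$. The choices $y=0$ and $y=\ell_j$ give
$$
\langle M\rangle_t=\int_0^t|Q_s|_Y^2\,ds,\qquad\langle M,w^j\rangle_t=\int_0^tQ_s\cdot\ell_j\,ds.
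$$
For $I=\int Q\cdot dW=\sum_j\int(Q\cdot\ell_j)\,dw^j$, it follows that $\langle M,I\rangle=\langle M\rangle=\langle I\rangle$. Thus $\langle M-I\rangle=0$ and $M=I$, which is (2.2) for this $\varphi$.

Outside one null set, (2.2) therefore holds for all $t$ and all $\varphi=\mathbf e_k$. By (2.8) and the remark after Definition 2.1, every term of (2.2) is, path by path, a continuous linear functional of $\varphi\in\mathcal U$. So (2.2) holds on all of $\mathcal U$. $\square$

PROOF OF THEOREM 2.1. By Theorem 2.9 and Lemma 2.10, the coordinate process on $(\Omega,\mathbb F,\mathbf P)$ is a solution satisfying (2.3).

Let $d=2$. Ladyzhenskaya's inequality
$$
|\mathbf v|_4^2\le C|\mathbf v|_2|\nabla\mathbf v|_2\tag{2.12}
$$
gives $|(u^i\mathbf u,\partial_i\varphi)|\le C|\mathbf u|_2|\nabla\mathbf u|_2|\varphi|_{1,2}$. Combined with (2.4), this shows that every solution satisfies, almost surely,
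$$
\int_0^T\big(|F(t,\mathbf u(t);\cdot)|_{\mathcal V'}^2+\|B(t,\mathbf u(t))\|_2^2\big)\,dt<\infty.\tag{2.13}
$$
Strong continuity now follows from Lemma A.1 in the Appendix. $\square$

### 2.4. *Strong solutions and uniqueness in two dimensions.*

Throughout this subsection the hypotheses of Theorem 2.2 are in force. The first proposition uses the exponential weight of Schmalfuss [18].

PROPOSITION 2.11. *Any two solutions $\mathbf u,\mathbf u'$ on the same filtered space, with the same $W$ and $\mathbf u_0$, are indistinguishable.*

PROOF. Put $\mathbf U=\mathbf u-\mathbf u'$. The proof of (2.5), with the Lipschitz bound in place of the growth bound, gives
$$
2\big(A(t,\mathbf u;\mathbf U)-A(t,\mathbf u';\mathbf U)\big)+\|B(t,\mathbf u)-B(t,\mathbf u')\|_2^2\le-\delta|\nabla\mathbf U|_2^2+C|\mathbf U|_2^2.
$$
Integration by parts, justified in $\mathcal V$ by density and (2.12), shows that the difference of the convective terms is
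$$
(u^i\mathbf U,\partial_i\mathbf U)+(U^i\mathbf u',\partial_i\mathbf U)=-(U^i\partial_i\mathbf u',\mathbf U).
$$
By (2.12), twice its absolute value is at most $\delta|\nabla\mathbf U|_2^2+C|\nabla\mathbf u'|_2^2|\mathbf U|_2^2$.

In view of (2.13), Lemma A.1 applies to $\mathbf U$. The drift of $|\mathbf U|_2^2$ is thus at most $\theta|\mathbf U|_2^2$, where $\theta=C(1+|\nabla\mathbf u'|_2^2)$ is almost surely integrable in time. Consequently, the nonnegative process
$$
\exp\Big(-\int_0^t\theta\,ds\Big)|\mathbf U(t)|_2^2
$$
is bounded above by a continuous local martingale starting at zero. A nonnegative local martingale starting at zero vanishes, so $\mathbf U=0$. $\square$

Like [14], we next use the criterion of Gyöngy and Krylov ([7], Lemma 1.1). It states that random elements $Z_n$ of a Polish space converge in probability if every pair of subsequences $(Z_{l(n)},Z_{l'(n)})$ has a further subsequence converging in law to a measure on the diagonal.

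PROPOSITION 2.12. *On any filtered probability space with a cylindrical Wiener process $W$, the approximations $\mathbf u_n$ converge in probability in $\mathcal C$ to a solution satisfying* (2.3).

PROOF. Take two subsequences of $(\mathbf u_n,W,1/n,\mathcal E(\mathbf u_n))$. Their joint laws on $\Omega\times\Omega$ are tight by Corollary 2.7. Under any limit point, the two noise coordinates agree almost surely.

Identity (2.11) remains true when $\zeta$ depends on the past of both components, because all the $\mathbf u_n$ are adapted to one filtration for which $W$ is a Wiener process. The proof of Theorem 2.9 therefore applies to each component, with the jointly generated filtration. By Lemma 2.10, the two velocity coordinates are solutions driven by the same Wiener process. They coincide by Proposition 2.11.

The Gyöngy–Krylov criterion now shows that $\mathbf u_n$ converges in probability in $\mathcal C$. Its limit $\mathbf u$ is adapted, and $(\mathbf u,W)$ has the law of $(\mathbf u,w)$ under the measure $\mathbf P$ of Theorem 2.9. The estimate (2.3) and the martingale properties in that theorem depend only on this law.

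By Lemma 2.10, $\mathbf u$ is a solution relative to the augmented filtration of $(\mathbf u,W)$. This filtration is contained in the given one, and $W$ is a Wiener process for both. The stochastic integrals for the two filtrations therefore agree, and $\mathbf u$ is a solution on the given space. $\square$

PROOF OF THEOREM 2.2. Propositions 2.12 and 2.11 give existence, (2.3) and pathwise uniqueness. Strong continuity follows from (2.13) and Lemma A.1.

On any probability space, the solution is the limit in probability of the $\mathbf u_n$. The law of each $\mathbf u_n$ is determined by the locally Lipschitz equation (2.9). Hence the law of the solution is the same on all probability spaces. $\square$

## APPENDIX

The following energy equality was used only for $d=2$. It is a special case of a theorem of Pardoux [17] and of Krylov and Rozovskii [12]. For weakly continuous processes on $\mathbf R^d$ the usual smoothing argument takes only a few lines, so we include it.

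LEMMA A.1. *Let $\mathbf u$ be an adapted, weakly continuous $\mathcal H$-valued process. Let $F$ and $B$ be progressively measurable, with values in $\mathcal V'$ and $\mathbb L_2(Y)$, respectively. Suppose that, almost surely,*
$$
\mathcal E(\mathbf u)+\int_0^T(|F|_{\mathcal V'}^2+\|B\|_2^2)\,dt<\infty
$$
*and, for all $t\le T$ and $\varphi\in\mathcal U$,*
$$
(\mathbf u(t),\varphi)=(\mathbf u(0),\varphi)+\int_0^t\langle F,\varphi\rangle\,ds+\int_0^t(B,\varphi)\cdot dW_s.
$$
*Then, almost surely, $\mathbf u$ is strongly continuous and, for all $t\le T$,*
$$
|\mathbf u(t)|_2^2=|\mathbf u(0)|_2^2+\int_0^t\big(2\langle F,\mathbf u\rangle+\|\mathcal SB\|_2^2\big)\,ds+2\int_0^t(B,\mathbf u)\cdot dW_s.\tag{A.1}
$$

PROOF. Let $\Pi_R$ be the Fourier projection onto $\{|\xi|\le R\}$. It maps $\mathcal H$ boundedly into $\mathcal U$, so $\Pi_R\mathbf u$ is a continuous Itô process in the Hilbert space $\mathcal H$. By Itô's formula,
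$$
|\Pi_R\mathbf u(t)|_2^2=|\Pi_R\mathbf u(0)|_2^2+\int_0^t\big(2\langle F,\Pi_R\mathbf u\rangle+\|\Pi_R\mathcal SB\|_2^2\big)\,ds+2\int_0^t(B,\Pi_R\mathbf u)\cdot dW_s.
$$
As $R\to\infty$, the contractions $\Pi_R$ converge strongly to the identity in $\mathcal H$, $\mathcal V$ and $\mathbb L_2(Y)$. So the left side tends to $|\mathbf u(t)|_2^2$ for every $t$.

By dominated convergence, the Lebesgue integral converges uniformly in $t$, and $\int_0^T|(B,\Pi_R\mathbf u-\mathbf u)|_Y^2\,ds\to0$ almost surely. The stochastic integral thus converges uniformly in $t$ in probability, and almost surely along a subsequence. This proves (A.1).

In particular, $|\mathbf u(t)|_2$ is continuous in $t$. A weakly continuous path with continuous norm in a Hilbert space is strongly continuous. $\square$
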